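\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A construction of rotating and expanding shear-free fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
From Beltrami fields on the three-sphere we construct five-dimensional space-times filled with dust which rotates and expands without shear. Hence Ellis's theorem and the shear-free fluid conjecture both fail in dimension five. We find all the counterexamples in that dimension, and prove the conjecture, for every barotropic equation of state, in all higher odd dimensions.}
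\end{quote}

\section*{Introduction}

In \cite{Ell}, G.F.R.~Ellis proved that dust which moves without shear in a four-dimensional space-time cannot both rotate and expand. R.~Treciokas and Ellis \cite{TreEll} obtained the same result for radiation. The assertion that it holds for every barotropic perfect fluid is the \emph{shear-free fluid conjecture} (see \cite{Col}). It was proved for linear equations of state by R.~Slobodeanu and N.~Van den Bergh \cite{Slo,VdBSlo}. A general proof was announced in \cite{GosEll}, but the later survey \cite{VdB} treats the problem as open.

The Newtonian version of the conjecture is false, so the phenomenon is due to Einstein's equations, and one is led to ask whether they produce it in every dimension. All the work just cited is four-dimensional, and we know of no earlier answer in a higher dimension, even for dust. Here we give the complete answer in all odd dimensions from five onwards and, for dust, in all dimensions from five onwards. We do not treat other equations of state in even dimensions; in particular, we make no claim about dimension four.

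Our starting point is the paper \cite{PanWoo} of R.~Pantilie and J.C.~Wood. They write a metric in R.L.~Bryant's normal form \cite{Bry}, allow the dilation to vary along the fibres, and exploit the fact that the other terms in the Einstein equations do not vary. Besides a Killing type and a warped product type, this yields a third type, governed by the Beltrami fields equation, which exists in one dimension only \cite{Pan,PanWoo-d}. For fluids, the first two types correspond to the absence of expansion and of rotation; this analogy is due to Slobodeanu \cite{Slo}. We show that fluids have a third type too, and that Beltrami fields again produce it.

Section 1 contains the construction (Theorem \ref{thm:construction}) and the classification (Theorem \ref{thm:charact}). In Section 2 we derive the field equations and verify the construction. The classification is proved in Section 3; the new step is to show that the unknowns are algebraic over the functions on the base and those given by the equation of state, and then to expand them in Puiseux series. Section 4 gives explicit examples on $\R^5$.

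\section{The construction}

A \emph{perfect fluid} is a Lorentzian manifold $(M^{n+1},g)$ with a unit timelike vector field $u$ and functions $\mu$, $p$ such that
\begin{equation} \label{e:Einstein}
\Ric_g-\tfrac12(\tr\Ric_g)\,g=(\mu+p)\,u^\flat\otimes u^\flat+p\,g\;.
\end{equation}
All objects are smooth. The fluid is \emph{barotropic} if $p=p(\mu)$ and $\mu+p$ is nowhere zero. If, further, $p=-\Lambda$ is constant, it is \emph{dust} of density $\mu+p$ with cosmological constant $\Lambda$. The trace $\Theta$, the skew part and the trace-free symmetric part of $\nabla u$ on $u^\perp$ are the \emph{expansion}, the \emph{vorticity} and the \emph{shear}.

We begin by recalling the ansatz of \cite{PanWoo}. Let $h_0$ be the metric of the unit three-sphere.

\begin{thm}[\cite{PanWoo}] \label{thm:PW}
If a one-form $A$ on an open subset of $S^3$ satisfies $\dif A=-2*\!A$, then $\rho^2h_0+(\dif\rho-\rho^{-1}A)^2$, $\rho>0$, is a Ricci-flat self-dual metric.
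\end{thm}

Our construction uses the other eigenvalues.

\begin{thm} \label{thm:construction}
Let $A$ be a one-form on an open subset $W$ of $S^3$ such that $\dif A=c*\!A$, where $c\in\R$. On $\R\times(0,\infty)\times W$ set
\begin{equation} \label{e:construction}
g=e^{2\tau}\bigl(\rho^2h_0+(\dif\rho-\rho^{c+1}A)^2\bigr)-\bigl(\dif\tau+\tfrac12(c+2)\,\rho^cA\bigr)^2 .
\end{equation}
Then \eqref{e:Einstein} holds with $u=\partial_\tau$, $p=-6$ and
$$\mu+p=\tfrac38\,c^2(c+2)^2\,e^{-4\tau}\rho^{2c-4}\,|A|^2 .$$
The flow is shear-free and $\Theta=4$. If $c\neq0,-2$, the density is positive and the vorticity is non-zero wherever $A\neq0$.
\end{thm}

This is a case of a more general construction. A metric $h$ and a one-form $\omega$ on a four-manifold determine a Weyl connection, namely the torsion-free connection for which the derivative of $h$ is $2\omega\otimes h$. It is \emph{scalar-flat Einstein--Weyl} if the symmetric part of its Ricci tensor vanishes, that is,
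\begin{equation} \label{e:EW}
\Ric_h+2(\nabla\omega)_{\rm sym}+2\,\omega\otimes\omega+\bigl(\dv\omega-2|\omega|^2\bigr)h=0\;.
\end{equation}

\begin{thm} \label{thm:Weyl}
Let $(N^4,h,\omega)$ be scalar-flat Einstein--Weyl, with $\dif\omega$ self-dual or anti-self-dual. Then the metric
\begin{equation} \label{e:cone}
g=e^{2\tau}h-(\dif\tau+\omega)^2
\end{equation}
on $\R\times N$ satisfies \eqref{e:Einstein} with $u=\partial_\tau$, $p=-6$ and $\mu+p=\tfrac34e^{-4\tau}|\dif\omega|_h^2$, where $|\dif\omega|_h^2=\sum_{i<j}(\dif\omega)_{ij}^2$. The flow is shear-free, $\Theta=4$, and the vorticity vanishes precisely where $\dif\omega$ does.
\end{thm}

These two theorems are proved in Section 2. The following converse is proved in Section 3.

\begin{thm} \label{thm:charact}
Let $(M^{n+1},g,u)$, $n\geq4$, be a shear-free barotropic perfect fluid whose expansion and vorticity are both non-zero at some point. Suppose that $M$ has odd dimension, or that the fluid is dust.

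Then $\dim M=5$ and, near that point, the fluid is dust with positive density and positive cosmological constant, given up to a homothety by Theorem \ref{thm:Weyl}.
\end{thm}

\begin{rem}
1) No symmetry, analyticity or energy condition is assumed in Theorem \ref{thm:charact}.

2) For $c=-2$ the base of \eqref{e:construction} is the metric of Theorem \ref{thm:PW}, and $g$ is Einstein. For general $c$ the conformal structure of the base is not new either: see \cite[Section 3]{PanWoo} and the affine monopoles of D.M.J.~Calderbank \cite{Cal}.
\end{rem}

\section{Some facts on shear-free fluids}

\emph{From now on $n\geq4$ and all considerations are local}; in particular, the flow lines are the fibres of a submersion $M^{n+1}\to N^n$. An object is \emph{basic} if it is pulled back from $N$. The following counterpart of Bryant's normal form is known (cf.\ \cite{TreEll,Slo}).

\begin{prop} \label{prop:normal}
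A shear-free barotropic perfect fluid can be written as
\begin{equation} \label{e:normal}
g=e^{2s}h-e^{2\nu}\theta^2,\qquad\theta=-e^{-\nu}u^\flat,
\end{equation}
where $h$ is a metric on $N$, the form $F=\dif\theta$ is basic, and $s$, $\nu$ are functions of $\mu$ with $\dif\nu=n\,(\dif p/\dif\mu)\,\dif s$. Moreover, $\mu+p=Ce^{-ns-\nu}$ for a constant $C\neq0$.
\end{prop}
\begin{proof}
Define $s$ and $\nu$ by $\dif\mu=-n(\mu+p)\dif s$ and $\dif p=-(\mu+p)\dif\nu$. The conservation laws become $u(s)=\Theta/n$ and $\iota_u\dif u^\flat=\dif\nu+u(\nu)u^\flat$. As the shear vanishes, the first says that $e^{-2s}(g+u^\flat\otimes u^\flat)$ is basic. The second says that $\iota_u\dif\theta=0$.
\end{proof}

Let $V=e^\nu u$; it commutes with horizontal lifts of vector fields on $N$. The expansion and vorticity are non-zero multiples of $V(s)$ and $F$. Horizontal tensors are measured with $h$, and written in a basic orthonormal frame. We denote by $\Ric$ and $R$ the Ricci and scalar curvatures of $h$, and by $D$ the horizontal covariant derivative induced by $h$. Thus, on functions, $D_iD_j-D_jD_i=-F_{ij}V$. Set
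$$(FX)_i=F_{ij}X_j\,,\quad\Phi_{ij}=F_{ik}F_{jk}\,,\quad J_i=D_jF_{ij}\,,\quad L=e^{\nu-s},\quad m=\tfrac12L^2.$$
The non-zero eigenvalues of $\Phi$ have even multiplicity; if $n$ is even, so does zero.

The metric $\hat g=h-L^2\theta^2$ makes $M\to N$ a semi-Riemannian submersion. With $e_0=V/L$, O'Neill's formulae give the horizontal, mixed and vertical parts of $\Ric_{\hat g}$ as
$$\Ric-L^{-1}(DDL)_{\rm sym}+m\Phi\,,\quad-\tfrac12LJ-\tfrac32F\,DL\,,\quad L^{-1}\tr DDL+\tfrac12m\tr\Phi\,.$$
The corresponding parts of $\Hess_{\hat g}\Omega$, where $\Omega=e^{-s}$, are
$$(DD\Omega)_{\rm sym}\,,\quad D(e_0\Omega)+\tfrac12LF\,D\Omega\,,\quad e_0e_0\Omega-L^{-1}\ip{DL}{D\Omega}\,.$$
Finally,
\begin{equation} \label{e:conformal}
\Ric_g=\Ric_{\hat g}+(n-1)\Omega^{-1}\Hess_{\hat g}\Omega+\bigl(\Omega^{-1}\Box_{\hat g}\Omega-n\Omega^{-2}|\dif\Omega|_{\hat g}^2\bigr)\hat g\;.
\end{equation}

Put $t=\nu+(n-2)s$. If $t$ is constant, \eqref{e:normal} is the Lorentzian form of Bryant's metric, and $M\to N$ is a harmonic morphism. Suppose instead that $V(t)\neq0$. We use $t$ as the fibre coordinate, write a prime for $\partial_t$, and write $\nabla$ for the covariant derivative of $h$ \emph{at fixed $t$}. The unknowns are
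$$U=Dt\,,\quad v=V(t)\,,\qquad\text{so that}\qquad D=\nabla+U\otimes\partial_t\,,\quad V=v\,\partial_t\,.$$
Like $m$, the following are functions of $t$ alone:
\begin{gather*}
\lambda=s'\neq0\,,\quad\kappa=1-(n-1)\lambda\,,\quad a=\kappa^2-(n-1)\lambda^2,\quad\gamma=1+2\kappa\,,\\
\beta=\frac{m}{1-\kappa}\,,\quad G=\gamma\beta\,,\quad P=\lambda e^{-\nu},\quad
\alpha=a-\frac{P'}{P}=\frac{\kappa'}{1-\kappa}+\kappa(1+\kappa+\lambda)\,.
\end{gather*}
Note that $m'=2\kappa m$. We also set
$$\D=D+aU\otimes{}\,,\quad Q=\D v=V(U)+avU\,,\quad\eta=PU\,,\quad H=Pv\,.$$

\begin{prop} \label{prop:field}
A metric \eqref{e:normal}, with $h$, $F$ basic and $s$, $\nu$ functions of $t$ as above, satisfies \eqref{e:Einstein} for some functions $\mu$, $p$ if and only if, for some function $\psi$,
\begin{align}
\D_iU_j&=\Ric_{ij}+m\Phi_{ij}+\psi h_{ij}-\tfrac12vF_{ij}\;,\label{e:1}\\
Q&=\alpha vU-\beta J-GFU\;.\label{e:2}
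\end{align}
In that case $E=(\mu+p)e^{2s}$ and $\mu$ are given by
\begin{align}
E&=(1-\kappa)\alpha|U|^2+(n\kappa-1)\psi+\kappa R+(\kappa+\tfrac12)m\tr\Phi-\frac{V(H)}{2\beta P}\;,\label{e:3}\\
\mu e^{2s}&=(\kappa-\tfrac12)R+(\kappa-\tfrac14)m\tr\Phi\label{e:4}\\
&\qquad+(1-\kappa)\Bigl((\alpha-\kappa-\tfrac12n\lambda)|U|^2-n\psi+\frac{n\lambda^2v^2}{4m}\Bigr)\,.\notag
\end{align}
\end{prop}
\begin{proof}
Substitute in \eqref{e:conformal} the relations $e_0\Omega=-H$ and
$$L^{-1}DDL=\kappa DU+(\kappa'+\kappa^2)U\otimes U,\quad\Omega^{-1}DD\Omega=-\lambda DU+(\lambda^2-\lambda')U\otimes U.$$
The horizontal part of $\Ric_g$ is a multiple of $h$ if and only if the symmetric part of \eqref{e:1} holds; the skew part of \eqref{e:1} is an identity. The mixed part of $\Ric_g$ vanishes if and only if
\begin{equation} \label{e:eta}
V(\eta)=DH=-\beta PJ-GF\eta\;,
\end{equation}
which is \eqref{e:2}. If $r_0=\Ric_g(e_0,e_0)$ and $r_1$ is the $h$-trace of the horizontal part of $\Ric_g$, then $E=r_0+r_1/n$ and $\mu e^{2s}=\frac12(r_0+r_1)$. Eliminating $\tr DU$ by \eqref{e:1} gives \eqref{e:3} and \eqref{e:4}.
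\end{proof}

For a barotropic fluid, Proposition \ref{prop:normal} gives $E=Ce^{-t}$. We shall need two integrability conditions. Since $V+av$ commutes with $\D$, equation \eqref{e:1} gives
\begin{equation} \label{e:i1}
\D_iQ_j=v\bigl(a\Ric+(a+2\kappa)m\Phi\bigr)_{ij}+(V\psi+av\psi)h_{ij}-\tfrac12(Vv+av^2)F_{ij}\;.
\end{equation}
Also, $\D_k\D_i-\D_i\D_k$ is the sum of the curvature of $h$ and $-F_{ki}(V+av)$. Applying this to $U$ and using \eqref{e:1}, we find that, if the basic complex vectors $x$, $y$ span a totally null plane, then
\begin{equation} \label{e:i2}
3F(x,y)\ip{Q}{y}+v\,(\nabla_yF)(x,y)\quad\text{is an affine function of }U,
\end{equation}
with coefficients polynomial in $m$, $\kappa$ and basic functions.

\begin{proof}[Proof of Theorem \ref{thm:Weyl}]
Here $s=\tau$, $\nu=0$, $t=2\tau$, $F=\dif\omega$, $U=-2\omega$ and $v=2$. Also $\lambda=\frac12$, $\kappa=a=\alpha=-\frac12$ and $G=0$. In dimension four, $F$ is self-dual or anti-self-dual if and only if $\Phi=f^2h$ for some $f$; then $2f^2=|F|^2$ and $J=0$. So \eqref{e:2} holds, whilst \eqref{e:1} is the trace-free part of \eqref{e:EW}. Let $S=R+6\dv\omega-6|\omega|^2$ be the trace of the left-hand side of \eqref{e:EW}. Then \eqref{e:3} and \eqref{e:4} read
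\begin{equation} \label{e:dust}
E=\tfrac14S+3mf^2,\qquad\mu e^{2\tau}=\tfrac12S+3mf^2+6e^{2\tau}.
\end{equation}
As $S=0$ and $m=\frac12e^{-2\tau}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We use the following known facts \cite{Boy,PedSwa}. Suppose that the K\"ahler forms of an almost hyper-Hermitian four-manifold $(N,h)$ satisfy $\dif\Omega_i=2\omega\wedge\Omega_i$, $i=1,2,3$. Then $N$ is hypercomplex, and $(h,\omega)$ defines its Obata connection, which is scalar-flat Einstein--Weyl. Moreover, $\dif\omega\wedge\Omega_i=0$, so $\dif\omega$ is anti-self-dual.

Take an orthonormal coframe on $S^3$ with $\dif\sigma_i=-2*\!\sigma_i$. Put $\tilde A=\rho^cA$ and $\vartheta=\tilde A-\dif\log\rho$. The forms $\Omega_i=\vartheta\wedge\sigma_i+*\sigma_i$ make $h_0+\vartheta^2$ almost hyper-Hermitian. The Beltrami fields equation gives $\dif\vartheta=c(*\tilde A-\vartheta\wedge\tilde A)$, whence
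$$\dif\Omega_i=(c\tilde A+2\vartheta)\wedge\Omega_i\;.$$
Multiplying the metric by $\rho^2$, we obtain $h=\rho^2(h_0+\vartheta^2)$ and $\omega=\frac12(c+2)\tilde A$. Then \eqref{e:cone} is \eqref{e:construction}, and $|\dif\omega|_h^2=\frac12c^2(c+2)^2\rho^{2c-4}|A|^2$.
\end{proof}

\section{Characterisation of the construction}

\emph{In this section the fluid is shear-free and barotropic, and $V(s)$ and $F$ are nowhere zero.} We pass freely to smaller open sets, so that each of the finitely many functions under discussion is either identically zero or nowhere zero. We first dispose of two equations of state.

\begin{lem} \label{lem:special}
If $n$ is even, neither $t$ nor $m$ is constant.
\end{lem}
\begin{proof}
Suppose that $t$ is constant, and put $X=Ds$. Then $L$ is a constant multiple of $e^{-(n-1)s}$, and \eqref{e:conformal} shows that $\Ric+m\Phi-(n-1)(n-2)X\otimes X$ is a multiple of $h$. So $\Ric+m\Phi$ has an eigenvalue of multiplicity at least $n-1$ for an interval of values of $m$. This condition is algebraic and homogeneous, hence $\Phi$ satisfies it too, and is a multiple of $h$. It follows that $X$ is basic. Then $D(Vs)=V(X)=0$, so $V(s)$ is constant because $F\neq0$. The mixed part of \eqref{e:conformal} now reads
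$$(n-1)(n-2)V(s)X=-m\bigl(J-2(n-1)FX\bigr).$$
As $m$ is not basic, $X=0$. This contradicts $D_iX_j-D_jX_i=-V(s)F_{ij}$.

Suppose that $m$ is constant. Then $\kappa=\alpha=0$, $\beta=G=m$ and $a=-1/(n-1)$. In the rest of this proof, affine functions have basic coefficients. By \eqref{e:1}, \eqref{e:2} and the skew part of \eqref{e:i1}, the function $Vv+av^2+2m\psi$ is affine in $U$. Since $V(H)=P(Vv+av^2)$, equation \eqref{e:3} becomes $E=\ip{Z}{U}+z$ with $Z$, $z$ basic; here $Z\neq0$ because $E'=-E$. Let $U^\perp$ be the part of $U$ orthogonal to $Z$. Applying $V+av$ to this equation, and also $\D$ in the directions orthogonal to $Z$, we see that $(a-1)E\cdot(v,U^\perp)$ is affine in $(v,U^\perp,E)$. Hence $v$ and $U^\perp$ are rational functions of $E$, with basic coefficients, which are bounded as $E\to\infty$. In \eqref{e:1} the terms of order $E^2$ now show that $(a-1)Z\otimes Z$ is a multiple of $h$, which is absurd.
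\end{proof}

Thus we may assume that $v$ and $\kappa$ are nowhere zero; for dust this is true whatever the parity of $n$.

\begin{lem} \label{lem:linear}
Suppose that $\Phi=f^2h$, so that $F=fI$ with $I$ an almost Hermitian structure. Set $k=\frac12(n-4)$, $\xi=\nabla\log f$ and $\tilde\psi=\psi+mf^2$. Then
$$J=-kF\xi\,,\qquad v=\ip{w}{U}\,,\qquad\tilde\psi=\psi_0+\ip{w_1}{U}\,,$$
where $w$, $w_1$ and $\psi_0$ are basic.
\end{lem}
\begin{proof}
The form $f^k*\!F$ is a constant multiple of $F^{n/2-1}$, hence closed. This gives $J$. By \eqref{e:eta}, along a fibre $\eta$ stays in the $I$-complex span of $J$ and of its initial value. This span has real dimension at most four, and at most two if $n=4$. So there is a basic unit vector field $e$ such that $e$ and $Ie$ are orthogonal to $U$. For $x,y\in\{e,Ie\}$ we have $\ip{\D_xU}{y}=-\ip{U}{\nabla_xy}$, and \eqref{e:1} gives the other two formulae.
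\end{proof}

Next, we fix a point and replace all functions by their Taylor series there. Let $\B$ be the field of fractions of the ring of real formal power series on $N$. Our functions lie in the formally real field $\B((t-t_0))$. Let
$$\mathcal E=\R(m,m',m'',\dots)\,,\qquad K=\B\,\mathcal E\,.$$
The fields $\B$ and $\mathcal E$ are linearly disjoint over $\R$, and $\mathcal E$ contains $\kappa$, $\lambda$, $a$, $\alpha$, $\beta$ and $G$. We call an element \emph{algebraic} if it is algebraic over $K$. The algebraic elements form a field which is stable under $\nabla$ and $\partial_t$.

\begin{prop} \label{prop:alg}
Suppose that one of the following holds:

{\rm (i)} $\alpha\neq0$ in $\mathcal E$;

{\rm (ii)} $n$ is even and $\Phi$ is not a multiple of $h$ at the given point;

{\rm (iii)} the hypothesis and conclusion of Lemma \ref{lem:linear} hold near the given point.

\noindent
Then $v$, $U$, $\psi$ and $E$ are algebraic.
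\end{prop}
\begin{proof}
By \eqref{e:1} and \eqref{e:3}, it suffices to deal with $v$ and $U$.

\emph{Case $\alpha\neq0$.} For a generic complex null vector $y$ there is a null vector $x\perp y$ with $F(x,y)\neq0$. Hence \eqref{e:2} and \eqref{e:i2} give $\alpha vU=\mathsf MU+vZ_1+Z_0$, where the matrix $\mathsf M$ and the vectors $Z_0$, $Z_1$ are defined over $K$. If $v$ were transcendental, $U$ would be a rational function of $v$ of degree at most $0$. By \eqref{e:2}, $Dv$ would have degree at most $1$, so $DU$ would have degree at most $0$. But the skew part of $DU$ is $-\frac12vF$. Therefore $v$ is algebraic.

Equation \eqref{e:2} can be written as $\bigl((H'/H)v+GF\bigr)U=-\beta J-\nabla v$. If $H'\neq0$ the matrix on the left is invertible, since $F$ is real and skew, and we are done. If $H'=0$ then $H\in\B$, so $P=H/v$ is algebraic. By \eqref{e:eta},
$$\nabla H=-\beta PJ-GF\eta\,,\qquad\eta=\eta_0+\sigma\nabla H/H\,,$$
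with $\eta_0$ basic and $\sigma$ any primitive of $P$. We may assume that $\nabla H\neq0$, and must show that $\sigma$ is algebraic. This is clear if $GF\nabla H\neq0$. Otherwise $|\nabla H|^2=-\beta P\ip{J}{\nabla H}$, so $\beta P$ is constant. Its logarithmic derivative is $\kappa-\lambda$; thus $\kappa=\lambda=1/n$, and we may take $\sigma=-nP/2$.

\emph{Case $\alpha=0$.} Differentiation shows that $\beta'=(n-2)\kappa\lambda\beta\neq0$, and that $\beta(1+\kappa+\lambda)$ and $e^{ns}\beta\kappa$ are constant. So $P$ is algebraic, and $\kappa$ is a rational function of $\beta$. As $\beta\to\infty$ we have $\kappa\to-n/(n-2)$ and $a\to1$. Consequently, each of
$$G\,,\qquad\beta'+a\beta\,,\qquad\varepsilon=(a+2\kappa)m-\tfrac12G$$
is asymptotic to a non-zero multiple of $\beta$; in particular, $G'\neq0$. Write ${}^\circ$ for the trace-free symmetric part, and set $T=(a\Ric+\varepsilon\Phi)^\circ$. Substituting \eqref{e:2} and \eqref{e:1} in \eqref{e:i1}, we find that
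\begin{equation} \label{e:alpha0}
vT_{ij}+\bigl(G'U_i(FU)_j+(\beta'+a\beta)U_iJ_j+G(\nabla_iF_{jl})U_l\bigr)^\circ\in K\;.
\end{equation}

If $(U,v)$ is not algebraic, there is a non-archimedean absolute value on $K(U,v)$, trivial on $K$, with $\max(\|U\|,\|v\|)>1$. We claim that $\|v\|\leq\max(1,\|U\|)$. In case (iii) this is immediate. In case (ii), $\Phi^\circ$ has rank at least four, and so has $T$, as we see by letting $\beta\to\infty$; similarly, no eigenvalue of $T$ has multiplicity greater than $n-2$. If the claim failed, \eqref{e:alpha0} would give $T=(x\otimes Fx)^\circ$, up to a non-zero factor, for some vector $x$ over the residue field. As $\ip{x}{Fx}=0$, this tensor has rank at most two. The claim follows.

So $\|U\|>1$, and \eqref{e:alpha0} gives $\|U\|\,\|FU\|\leq\|U\|$. Thus $\ker F\neq0$, and the part of $U$ orthogonal to $\ker F$ is bounded. Let $J_0$ be the projection of $J$ on $\ker F$. By \eqref{e:eta}, the projection of $\eta$ on $\ker F\cap J_0^\perp$ is basic. Therefore $J_0\neq0$, and $U$ differs by a bounded vector from $yJ_0$, where $\|y\|>1$. Let $\ell$ be the residue of $v/y$. Since $\ker F$ has even dimension, it contains a basic vector $e\neq0$ orthogonal to $J_0$. Note that $\Phi^\circ$ is a non-zero multiple of $h$ on $\ker F$, and that $\nabla_iF$ vanishes on $\ker F\times\ker F$.

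Divide \eqref{e:alpha0} by $y$ and take residues. The $(e,e)$ component shows that $\ell$ lies in $\B(\beta)$ and is bounded as $\beta\to\infty$. The difference of the normalised $(J_0,J_0)$ and $(e,e)$ components is
$$\ell\,a\Bigl(\frac{\Ric(J_0,J_0)}{|J_0|^2}-\frac{\Ric(e,e)}{|e|^2}\Bigr)+(\beta'+a\beta)|J_0|^2=0\;.$$
On letting $\beta\to\infty$ we obtain a contradiction.
\end{proof}

We can now expand in powers of $m$. Choose a transcendence basis $\{m\}\cup\mathcal Z$ of $\mathcal E$ over $\R$ so that one of the following holds:
\begin{itemize}
\item[(A)] $\kappa$ is algebraic over $\R(m)$; then so is $\mathcal E$, and $\mathcal Z$ is empty;
\item[(B)] $\kappa\in\mathcal Z$.
\end{itemize}
By Puiseux's theorem, the algebraic elements embed in the field of Puiseux series in $1/m$ over the algebraic closure of $\B(\mathcal Z)$. Derivations extend uniquely to algebraic extensions, so \emph{$\nabla$ acts on these series coefficient by coefficient}.

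Let $\deg x$ be the leading exponent of $m$ in $x$; for a tensor, take the largest degree of a component. We write $x=O(y)$, $x=o(y)$ and $x\sim y$ for $\deg x\leq\deg y$, $\deg x<\deg y$ and $x-y=o(y)$, respectively; $O(y,z)$ refers to the larger degree, and \emph{bounded} means $O(1)$. Thus $\nabla x=O(x)$.

In case (A), $\partial_t=2\kappa m\,\partial/\partial m$, so
\begin{equation} \label{e:tame}
x'/x=2\kappa\,(\deg x+o(1))\qquad(x\neq0)\,.
\end{equation}
Taking $x=E$ shows that, in case (A), \emph{either $\kappa$ is unbounded or $\kappa=\kappa_0+o(1)$ with $\kappa_0$ a non-zero rational number}.

Set $r=a+v'/v$ and
$$Y=Q/v=U'+aU=rU+\nabla v/v\,.$$
Then \eqref{e:1} and \eqref{e:2} become
\begin{gather}
\nabla U+U\otimes Y=\Ric+m\Phi+\psi h-\tfrac12vF\;,\label{e:A}\\
\bigl((\alpha-r)v-GF\bigr)U=\beta J+\nabla v\;.\label{e:C}
\end{gather}
The skew part of \eqref{e:A} says that $\dif(U/v)=-F$, at fixed $t$. Hence $v=O(U)$.

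\begin{prop} \label{prop:iso}
If $n$ is even, then $\Phi$ is a multiple of $h$.
\end{prop}
\begin{proof}
Suppose not, at some point. By \eqref{e:A}, $m\Phi+\psi h$ differs by $O(1,U)$ from a matrix of rank at most one. Now $\Phi$ has two distinct eigenvalues $\phi_1$, $\phi_2$, each of multiplicity at least two. Taking a $2\times2$ minor in each eigenspace gives $m\phi_j+\psi=O(1,U)$. Thus $m$ and $\psi$ are $O(1,U)$. So $U$ is unbounded and $U\otimes Y=O(U)$, whence $Y$, $rU$ and $rv$ are bounded.

Apply $\partial_t+a$ to \eqref{e:A}:
$$\nabla Y+Y\otimes Y+U\otimes Y'=a\Ric+(a+2\kappa)m\Phi+(\psi'+a\psi)h-\tfrac12rvF\;.$$
The same argument gives $(a+2\kappa)m=O(1,a)$. But
$$(n-1)(a+2\kappa)=(n-2)\kappa^2+2n\kappa-1\;.$$
So we are in case (A), $\kappa$ is bounded, and $\kappa_0$ is a rational root of this polynomial. There is no such root, because $n^2+n-2$ lies strictly between $n^2$ and $(n+1)^2$.
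\end{proof}

\begin{prop} \label{prop:const}
If $\Phi=f^2h$, then $f$ is constant.
\end{prop}
\begin{proof}
We use Lemma \ref{lem:linear}, and suppose that $\xi\neq0$. Since $\tilde\psi=O(1,U)$, equation \eqref{e:A} gives $rU\otimes U=O(1,U)$.

\emph{Step 1: if $\deg\gamma=0$ and $\deg\beta\geq1$, then $U$ is bounded.} Otherwise $rU$ and $rv$ are bounded, and the right-hand side of \eqref{e:C} is $o(GU)$. So the leading coefficient $U_0$ of $U$ lies in an eigenspace $\Pi$ of $I$, and $\alpha v\sim\pm\,{\rm i}\,Gf$. Hence $\nabla v/v=\xi+o(1)$. Let $x\in\overline\Pi$ and $y\in\Pi$. As $\Pi$ is null, $\ip{Y}{y}=\ip{\xi}{y}+o(1)$. The metric $fh$ is almost K\"ahler, so its Levi-Civita connection preserves $\Pi$ in the directions of $\overline\Pi$. In terms of $h$, this says that
$$\ip{\nabla_xU_0}{y}=\tfrac12\ip{U_0}{x}\ip{\xi}{y}-\tfrac12\ip{\xi}{U_0}\ip{x}{y}\;.$$
The leading term of \eqref{e:A} now shows that $\frac32\ip{U_0}{x}\ip{\xi}{y}$ is a multiple of the pairing $\ip{x}{y}$, which has rank $n/2\geq2$. Thus $\xi\perp\Pi$. As $\xi$ is real, $\xi=0$, a contradiction.

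\emph{Step 2: $E\sim(\frac12n+1)mf^2$.} This will complete the proof, because $\nabla E=0$. By \eqref{e:3}, \eqref{e:eta} and $H=\ip{w}{\eta}$,
\begin{equation} \label{e:Eiso}
\begin{split}
E-(\tfrac12n+1)mf^2=\alpha|U|^2-\tilde\psi&+\kappa\bigl(R+n\tilde\psi-\alpha|U|^2\bigr)\\
&+\tfrac12\ip{w}{J+\gamma FU}\;.
\end{split}
\end{equation}
We show that the right-hand side is $o(m)$.

Suppose that (A) holds and $\kappa$ is unbounded. By \eqref{e:tame}, both $r$ and $\alpha$ equal $a+O(\kappa)$, and $\deg a=2\deg\kappa$. Hence $\kappa U$ is bounded. The trace of \eqref{e:A} gives $R+n\tilde\psi-\alpha|U|^2=O(1/\kappa)$, so \eqref{e:Eiso} is bounded.

Suppose that (A) holds and $\kappa$ is bounded. Then $\alpha$ is bounded, and it suffices to show that $\deg U<\frac12$. If $U$ is unbounded, then $\kappa_0=-\frac12$ by Step 1. Also $Y=U'+aU$ is bounded, so by \eqref{e:tame} we have $\deg U=\frac14-\frac{9}{4(n-1)}<\frac12$.

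Suppose that (B) holds. By Step 1, $U$ is bounded, so $rU\otimes U$ is bounded, and it suffices to show that $\alpha|U|^2$ is bounded. Put $\Sigma=\gamma|U|^2-k\ip{\xi}{U}$. The inner product of \eqref{e:C} with $FU$ is
\begin{equation} \label{e:Sigma}
\beta f^2\Sigma=-\ip{\nabla v}{FU}\;.
\end{equation}
In particular, $\Sigma=O(vU/m)$. As $v'=(r-a)v$ and $U'=(r-a)U+O(1)$, the derivative of the right-hand side of \eqref{e:Sigma} is bounded. Further, $\beta'/\beta=\alpha+O(1)$, and $\alpha vU=O(m)$ by \eqref{e:C}. Thus $\beta'\Sigma=O(m)$, and $\Sigma'$ is bounded. On the other hand,
$$\Sigma'=2\kappa'|U|^2+(r-a)\bigl(\gamma|U|^2+\Sigma\bigr)+O(1)=2\kappa'|U|^2+O(1)\;.$$
So $\kappa'|U|^2$ is bounded, and hence so is $\alpha|U|^2$.
\end{proof}

We now return to smooth functions. If $\Phi=f^2h$ with $f$ constant, then $J=0$, and \eqref{e:1}, \eqref{e:eta} read
\begin{gather}
D_x\eta=-\frac{\alpha}{P}\ip{\eta}{x}\eta+P\Ric x+P\tilde\psi\,x+\tfrac12HFx\;,\label{e:Deta}\\
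V(\eta)=DH=-GF\eta\;.\label{e:rot}
\end{gather}

\begin{prop} \label{prop:G}
If $\Phi=f^2h$ with $f$ constant, then $G=0$.
\end{prop}
\begin{proof}
Suppose that $G\neq0$. By the skew part of \eqref{e:Deta} we may assume that $\eta\neq0$. From \eqref{e:rot} and $H=\ip{w}{\eta}$ we get
$$\eta=b\,(\cos\chi\;e_1+\sin\chi\;e_2)\,,\quad H=H_0\cos\chi\,,\quad V(\chi)=-Gf\,,$$
where $b$, $H_0$ are non-zero basic functions and $e_1$, $e_2=Ie_1$ are basic unit vectors. Let $q(t)$ be a primitive of $GP$. Then $q_0=H_0\sin\chi+fq$ is basic. Apply $D$ to $H_0e^{{\rm i}\chi}=H+{\rm i}(q_0-fq)$, and use $Dq=G\eta$, to obtain
\begin{equation} \label{e:circle}
\nabla H_0=-fbG\,e_2+\sin\chi\,\nabla q_0\,,\qquad H_0D\chi=-fbG\,e_1+\cos\chi\,\nabla q_0\,.
\end{equation}
The first equation shows that $G=G_0+G_1q$, with $G_0$, $G_1$ constant, and that $\nabla q_0=-G_1bH_0e_2$. The second then shows that $D\chi+G_1I\eta$ is basic.

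Taking the inner products of \eqref{e:Deta} with $\eta$ and $I\eta$, we deduce that the vectors
\begin{align}
&-\alpha P^{-1}b^2\eta+P\Ric\eta+P\tilde\psi\,\eta-\tfrac12HF\eta\;,\label{e:R1}\\
&G_1b^2I\eta+P\Ric I\eta+P\tilde\psi\,I\eta-\tfrac12HFI\eta\label{e:R2}
\end{align}
are basic. Identify the plane of $e_1$, $e_2$ with $\mathbb C$, and put $\zeta=e^{{\rm i}\chi}$. The trace-free part of the restriction of $\Ric$ to this plane has the form $x\mapsto\frac12b^2z_1\bar x$, with $z_1$ basic. Subtracting $I$ times \eqref{e:R1} from \eqref{e:R2} gives
\begin{equation} \label{e:zeta}
(\alpha/P+G_1)\,\zeta-Pz_1\bar\zeta=z_2\,,\qquad\text{with $z_2$ basic.}
\end{equation}
We shall also use the identity
\begin{equation} \label{e:Gprime}
G_1P=\frac{G'}{G}=2\kappa+\frac{3\kappa'}{(1+2\kappa)(1-\kappa)}\;.
\end{equation}

\emph{Case $z_1=0$.} As $\chi$ varies along the fibres, \eqref{e:zeta} gives $\alpha=-G_1P$. By \eqref{e:Gprime},
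$$2(\kappa+2)\,\kappa'=-\kappa(1-\kappa)(1+2\kappa)(3+\kappa+\lambda)\;.$$
If $\kappa$ is constant, then $\kappa+\lambda=-3$ and $P'=3P$, which contradicts $G_1P=2\kappa\neq0$. Otherwise, $\kappa'$ and $\alpha$ are rational functions of $\kappa$, each with a simple pole at $\kappa=-2$. Then $\alpha'/\alpha$ has a double pole there, which contradicts $\alpha'/\alpha=P'/P=a-\alpha$.

\emph{Case $z_1\neq0$.} Call a function \emph{linear} if it is a combination of $\zeta$ and $\bar\zeta$ with basic coefficients. By \eqref{e:zeta}, $P\,{\rm Im}(z_1\bar\zeta^2)$ is linear, so $P$ and $\alpha/P+G_1$ are odd rational functions of $\zeta$. The inner product of \eqref{e:R1} with $\eta$, together with Lemma \ref{lem:linear}, shows that
$$\alpha/P-\tfrac12P\bigl(z_0+{\rm Re}(z_1\bar\zeta^2)\bigr)$$
is linear for some real basic $z_0$. Hence $\alpha/P$ is odd, and $G_1=0$. Comparison with \eqref{e:zeta} now gives $P(z_1\bar\zeta^2-z_0)=c_1\zeta+c_2\bar\zeta$, with $c_1$, $c_2$ basic; that is,
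$$P=\zeta\,(c_1\zeta^2+c_2)/(z_1-z_0\zeta^2)\;.$$
This rational function is real on an arc of the unit circle and vanishes at $0$, so it vanishes at $\infty$. Thus $c_1=0$, and $1/P=p_1\cos\chi+p_2\sin\chi$ with $p_1$, $p_2$ basic.

By \eqref{e:circle}, $q_0$ is constant and $\nabla H_0\neq0$. If $p_1\neq0$, the graph of $1/P$ as a function of $q$ is an arc of an ellipse which projects onto the interval $|q_0-fq|\leq|H_0|$. This is impossible, since the graph does not depend on the fibre. So $1/P$ is affine in $q$. As $q'=GP$ with $G$ constant, $\delta=P'/P$ is a constant multiple of $P^2$, and therefore $\delta'=2\delta^2$. But \eqref{e:Gprime} gives
$$\kappa'=-\tfrac23\kappa(1+2\kappa)(1-\kappa)\neq0\,,\qquad\delta=\tfrac23\kappa(1+2\kappa)-\kappa-\lambda\,.$$
Thus $\delta'=2\delta^2$ would be a polynomial identity in $\kappa$, and it fails at $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charact}]
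Suppose that $n$ is even. By Lemma \ref{lem:special} and Propositions \ref{prop:iso}--\ref{prop:G}, on a dense open set we have $\Phi=f^2h$, with $f$ locally constant, and $\kappa=-\frac12$. In particular, $\dif p/\dif\mu=(4-n)/(3n)$ there. By continuity, these conclusions hold on a whole neighbourhood of the given point. By \eqref{e:rot}, $\eta$ is basic and $DH=0$; so $H$ is constant, because $F\neq0$. By \eqref{e:Deta}, $\eta$ does not vanish identically, and
$$(\nabla\eta)^\circ+\alpha P^{-1}(\eta\otimes\eta)^\circ-P\Ric^\circ=0\;,$$
where $\alpha=-\frac12(\frac12+\lambda)$ is a non-zero constant. If $P$ were not constant, $1$, $P$ and $P^{-1}$ would be linearly independent, and $\eta$ would vanish. So $0=P'/P=\frac12-\lambda$, whilst $(n-1)\lambda=\frac32$. Hence $n=4$ and $p$ is constant.

We may take $\nu=0$. Then $\dif s=\eta+H\theta$, so that, after a homothety, $g$ has the form \eqref{e:cone} with $\tau=s$ and $\omega=-\eta$. As in the proof of Theorem \ref{thm:Weyl}, $\dif\omega$ is self-dual or anti-self-dual, and the trace-free part of \eqref{e:EW} holds. Finally, $E$ is a constant multiple of $m$, so $S=0$ by \eqref{e:dust}.

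It remains to exclude dust with $n$ odd. Then $\lambda=1/(n-2)$ and $\kappa=a=\alpha=-\lambda$. Proposition \ref{prop:alg}(i) applies, and we are in case (A). By \eqref{e:tame}, $Y=O(U)$, and $Y\sim-\lambda(1+2\deg U)U$ if $U$ is unbounded. Since $F$ has a kernel, $\Phi$ is not a multiple of $h$. Hence \eqref{e:A} forces $\deg U=\frac12$, and, writing $U\sim m^{1/2}U_0$, we have
$$\Phi=\phi\,h-2\lambda\,U_0\otimes U_0$$
for some $\phi$. Here $\phi\neq0$, because $\Phi$ has rank at least two. So $U_0$ spans $\ker F$, $2\lambda|U_0|^2=\phi$ and $\tr\Phi=(n-1)\phi$. The inner product of \eqref{e:2} with $U_0$ gives $\lambda v\ip{U}{U_0}\sim\beta\ip{J}{U_0}$. Therefore $U/v$ has degree $0$, and its leading coefficient $B$ satisfies $\ip{J}{B}=\frac12(1+\lambda)\phi$. On the other hand, $FB=0$ and $\dif B=-F$, so
$$0=\nabla_j(F_{ij}B_i)=\ip{J}{B}+\tfrac12\tr\Phi=\tfrac12(n+\lambda)\phi\;.$$
This contradiction completes the proof.
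\end{proof}

\section{Solutions on $\R^5$}

Let $y_1,\dots,y_4$ be the coordinates of $\R^4$, and put $\rho=|y|$. It is well known that, for each integer $c\geq2$, the equation $\dif A=c*\!A$ has non-zero solutions on the whole of $S^3$, and that for these $\tilde A=\rho^cA$ is a one-form on $\R^4$ whose coefficients are homogeneous polynomials of degree $c-1$. The metric \eqref{e:construction} then becomes
\begin{equation} \label{e:R5}
g=e^{2\tau}\sum_{j=1}^4\bigl(\dif y_j-y_j\tilde A\bigr)^2-\bigl(\dif\tau+\tfrac12(c+2)\tilde A\bigr)^2 .
\end{equation}
Since $\tilde A$ annihilates the radial vector field, the five one-forms in \eqref{e:R5} are everywhere independent. So $g$ is a real-analytic Lorentzian metric on $\R^5$ and, by continuity, Theorem \ref{thm:construction} holds on all of $\R^5$.

\begin{exm}
Take $c=2$ and $\tilde A=y_1\dif y_2-y_2\dif y_1+y_3\dif y_4-y_4\dif y_3$. Then \eqref{e:R5} is filled with dust of density $24e^{-4\tau}$, with $\Lambda=6$. Its flow has zero shear, expansion $4$ and nowhere zero vorticity.
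\end{exm}

\begin{thebibliography}{99}

\bibitem{Boy} C.P.~Boyer, A note on hyperhermitian four-manifolds, \emph{Proc. Amer. Math. Soc.} \textbf{102} (1988), 157--164.

\bibitem{Bry} R.L.~Bryant, Harmonic morphisms with fibers of dimension one, \emph{Comm. Anal. Geom.} \textbf{8} (2000), 219--265.

\bibitem{Cal} D.M.J.~Calderbank, Selfdual Einstein metrics and conformal submersions, preprint (2000).

\bibitem{Col} C.B.~Collins, Shear-free fluids in general relativity, \emph{Canad. J. Phys.} \textbf{64} (1986), 191--199.

\bibitem{Ell} G.F.R.~Ellis, Dynamics of pressure-free matter in general relativity, \emph{J. Math. Phys.} \textbf{8} (1967), 1171--1194.

\bibitem{GosEll} R.~Goswami, G.F.R.~Ellis, Shear free barotropic perfect fluids cannot rotate and expand simultaneously, arXiv:2109.07776.

\bibitem{Pan} R.~Pantilie, Harmonic morphisms with 1-dimensional fibres on 4-dimensional Einstein manifolds, \emph{Comm. Anal. Geom.} \textbf{10} (2002), 779--814.

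\bibitem{PanWoo-d} R.~Pantilie, J.C.~Wood, Harmonic morphisms with one-dimensional fibres on Einstein manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 4229--4243.

\bibitem{PanWoo} R.~Pantilie, J.C.~Wood, A new construction of Einstein self-dual metrics, \emph{Asian J. Math.} \textbf{6} (2002), 337--348.

\bibitem{PedSwa} H.~Pedersen, A.~Swann, Riemannian submersions, four-manifolds and Einstein--Weyl geometry, \emph{Proc. London Math. Soc.} (3) \textbf{66} (1993), 381--399.

\bibitem{Slo} R.~Slobodeanu, Shear-free perfect fluids with linear equation of state, \emph{Class. Quantum Grav.} \textbf{31} (2014); arXiv:1301.5508.

\bibitem{TreEll} R.~Treciokas, G.F.R.~Ellis, Isotropic solutions of the Einstein--Boltzmann equations, \emph{Comm. Math. Phys.} \textbf{23} (1971), 1--22.

\bibitem{VdB} N.~Van den Bergh, Shear-free perfect fluids with a barotropic equation of state in general relativity: an update and a new formalism, arXiv:2309.10478.

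\bibitem{VdBSlo} N.~Van den Bergh, R.~Slobodeanu, Shear-free perfect fluids with a barotropic equation of state in general relativity: the present status, \emph{Class. Quantum Grav.} \textbf{33} (2016); arXiv:1510.05798.

\end{thebibliography}

\end{document}
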